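# OPE-algebras with a given ultraviolet fixed point

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

The renormalization procedure of Tamarkin [T] takes the OPE-algebra of the free boson and a local functional, and returns a new OPE-algebra. Behind it stands Kontsevich's proposal [K, §5] that the local fields of a theory govern the moduli of theories around it. Our subject is the converse question: does every theory arise from such a procedure?

The answer expected since Wilson [W] is as follows. A theory on $\mathbb R^d$ which becomes conformal at short distances should be a perturbation of its limit by *relevant* fields, that is, by fields of dimension less than $d$. This makes two predictions:

1) the theories with a given short distance limit depend on finitely many parameters;

2) the short distance expansions of their OPE coefficients are given by perturbation theory, however strong the interaction is.

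We prove both, at the level of OPE-algebras, from the OPE axioms and the existence of a stress tensor. The precise statement is Theorem 3.1. In words:

> *Let $Y_0$ be a scale invariant OPE-algebra whose dilations are generated by a traceless stress tensor. Every relevant field $\theta$ defines, by an explicit recursion, an OPE-algebra $Y^\theta$ with a stress tensor and with short distance limit $Y_0$. Every OPE-algebra with a stress tensor and with this limit is isomorphic to some $Y^\theta$, and $\theta$ is the trace of its stress tensor.*

The last sentence is the main point. It concerns a single theory, which is not assumed to have a Lagrangian, to contain a small parameter, or to lie in a family. We assume neither a rate of convergence to the limit nor an expansion in powers and logarithms. These are conclusions. Even the existence of the limit can be replaced by a condition on the stress tensor (Proposition 6.2). As an application, for $d\ge4$ an even, $O(d)$-invariant theory whose limit is the free boson has the OPE of a free field.

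Let us compare this with earlier work. Prediction 2) is the working hypothesis of Al. Zamolodchikov's conformal perturbation theory [Z]. Guida and Magnoli [GM] develop that theory to all orders. They start from a family of theories, and they assume both its regularity in the couplings and an action principle. Sonoda [S1], [S2] postulates a variational formula and checks it against the Ward identity for the trace. Holland and Hollands [HH1], [HH2] prove a recursion for the OPE in perturbative $\phi^4$ theory and deduce associativity from it. Hollands [H] proposes this recursion as a principle for general theories. Our construction of $Y^\theta$ is a variant of it, with integrals regularized as in [S1], [RSZ]. The Ward identity for broken dilations goes back to Callan [C] and Symanzik [Sy]. The passage from an OPE to its scaling limit is studied in [BDM]. What we add is that the Ward identity, read as an equation for the OPE, reverses this passage.

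All our statements concern asymptotic expansions. We do not prove their convergence, and we do not construct states. Asymptotically free theories, in which the trace has dimension $d$, are not covered.

## 1. Content of the paper

Part I gives the definitions, the theorem and a naive version of its proof. Part II gives the actual proof and its consequences, granting several technical statements. These statements are proved in Part III.

# PART I: OPE, stress tensors, the naive argument

## 2. OPE-algebras

### 2.1. Notation

Fix $d\ge2$. The space of fields is a complex vector space $V=\bigoplus_{\Delta\ge0}V_\Delta$, graded by real numbers, such that every $V_{\le\Delta}$ is finite dimensional. Let $e_a$ be a homogeneous basis, let $\Delta_a$ be the dimension of $e_a$, and put $De_a=\Delta_ae_a$. Repeated Greek indices $\mu,\nu$ are summed. By $\oint_\rho$ we denote the integral over the sphere $|y|=\rho$, with outer normal $n_\mu$.

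### 2.2. Asymptotic language

We use a parameter $t\to+0$, in the manner of Colombeau [Co]. Fix an integer $\ell$, called the *level*.

- A *scale* is a number in $[t^\ell,t^{1/\ell}]$.
- We write $a\ll b$ if $a\le t^{1/\ell}b$.
- A configuration $x=(x_1,\dots,x_n)$ in $\mathbb R^d$ is *admissible* if $\max|x_i|$ and all $|x_i-x_j|$, $i\neq j$, are scales.

Every asymptotic statement is required to hold for each $\ell$, uniformly in the points and scales of that level. Constants, and the threshold for $t$, may depend on $\ell$ and on the basis indices. Write

$$f\lesssim g\ \text{ if }\ f=O(t^{-\varepsilon}g)\text{ for all }\varepsilon>0,\qquad f\approx g\ \text{ if }\ f-g=O(t^N)\text{ for all }N.$$

A series *converges* if its terms are $O(t^{N_c})$ with $N_c\to\infty$. It then has a sum, unique up to $\approx$. As in Borel's lemma, one takes a number of terms which grows slowly enough as $t\to0$.

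We often use a scale $t^M$ with $M$ arbitrarily large. The letter $A$ denotes an exponent which depends neither on $M$ nor on summation indices.

### 2.3. Expansions

An *expansion* $Y$ is a family of Borel functions $Y^b_{a_1\dots a_n}(x_1,\dots,x_n)$, $n\ge1$, of distinct points near the origin. They are independent of $t$ and symmetric in the pairs $(a_i,x_i)$. We extend them multilinearly and write

$$Y[v(x)]=Y[v_1(x_1)\cdots v_n(x_n)]=\sum_bY^b[v(x)]\,e_b .$$

This is the product of the fields $v_i(x_i)$, expanded in fields at the origin. We identify $Y$ with $Y'$ if $Y\approx Y'$ on admissible configurations.

We say that $Y$ has *order* $\sigma\ge 0$ if

$$Y^b_{a_1\dots a_n}(x)\lesssim r^{\sigma+\Delta_b}\prod_i m_i^{-\Delta_{a_i}}\tag{1}$$

for all admissible $x$ and all scales $r,m_i$ with $|x_i|\le r$, $m_i\le r$, and $m_i\le|x_i-x_j|$ for $j\ne i$. Thus $Y\approx0$ if and only if $Y$ has every order.

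A matrix function $K(\rho)$ has *order* $\sigma$ if $K^b_a(\rho)\lesssim\rho^{\sigma+\Delta_b-\Delta_a}$. A constant matrix has order $\sigma$ if and only if it lowers dimension by at least $\sigma$.

Define the rescaling

$$(S_\lambda Y)^b_{a_1\dots a_n}(x)=\lambda^{\sum\Delta_{a_i}-\Delta_b}\,Y^b_{a_1\dots a_n}(\lambda x).$$

Multiplying $t,x,r,m_i$ by $\lambda\le1$ does not raise the level. Hence, if $Y$ has order $\sigma$, then $S_\lambda Y$ satisfies (1) with an extra factor $\lambda^{\sigma-\varepsilon}$, uniformly in $0<\lambda\le1$. For $\sigma>0$ it follows that

$$\mathcal IY=\int_0^1S_\lambda Y\,\frac{d\lambda}\lambda$$

is defined and has order $\sigma$.

### 2.4. Definition of an OPE-algebra

An *OPE-algebra* is an expansion $Y$ of order $0$ satisfying three axioms.

**Axiom 1 (associativity).** Let $S\subset\{1,\dots,n\}$ be non-empty, let $z$ be a point, and let $\rho'\ll\rho$ be scales. Suppose that $|x_i-z|\le\rho'$ for $i\in S$ and $|x_j-z|\ge\rho$ for $j\notin S$. Then

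$$Y[v(x)]\approx\sum_cY^c\Big[\prod_{i\in S}v_i(x_i-z)\Big]\;Y\Big[e_c(z)\prod_{j\notin S}v_j(x_j)\Big],\tag{2}$$

provided that the three configurations are admissible. The series converges, since by (1) its terms are $\lesssim t^{-A}(\rho'/\rho)^{\Delta_c}$.

**Axiom 2 (derivatives).** There are operators $P_\mu:V\to V$ such that, in each component,

$$Y[v(h)]-v-h_\mu P_\mu v\lesssim|h|^2.\tag{3}$$

By (1), $P_\mu$ raises dimension by at most one.

**Axiom 3 (unit).** There is a non-zero $\mathbf 1\in V_0$ with $Y[\mathbf 1(y)v(x)]\approx Y[v(x)]$ whenever $(y,x)$ and $x$ are admissible. This also holds for $x=(0)$, with the convention $Y[v(0)]=v$.

Conditions (1) and (2) are a flat Euclidean form of the scaling degree and associativity axioms of Hollands and Wald [HW], with the estimates required to be uniform.

A *field redefinition* is a linear map $Z$ with $Ze_a-e_a\in V_{<\Delta_a}$. It transforms $Y$ into the isomorphic OPE-algebra

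$$(Z\cdot Y)[v(x)]=Z\,Y[(Z^{-1}v_1)(x_1)\cdots(Z^{-1}v_n)(x_n)].$$

By (1), if $Z-1$ has order $\sigma$, then so does $Z\cdot Y-Y$. Rescaling replaces $Z^b_a$ by $\lambda^{\Delta_a-\Delta_b}Z^b_a$, which tends to the identity matrix. So $Z$ affects neither the existence nor the value of $\lim_{\lambda\to0}S_\lambda Y$.

### 2.5. Stress tensors and fixed points

A *stress tensor* is a collection of fields $T_{\mu\nu}\in V_{\le d}$ such that

$$P_\mu T_{\mu\nu}=0,\qquad\oint_\rho n_\mu Y[T_{\mu\nu}(y)v(0)]\approx P_\nu v.\tag{4}$$

Its *trace* and its *dilation charge* are

$$\Theta=T_{\mu\mu},\qquad Q(\rho)v=\oint_\rho n_\mu y_\nu Y[T_{\mu\nu}(y)v(0)].$$

By (1), $Q$ has order $0$. A field redefinition replaces $T$ by $ZT$ and $Q$ by $ZQZ^{-1}$.

A *fixed point* is an OPE-algebra $Y_0$ with $S_\lambda Y_0=Y_0$ for all $\lambda>0$, together with a stress tensor $T_0$ of dimension $d$ for which $\Theta=0$ and $Q=D$.

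We say that $(Y,T)$ has the *ultraviolet limit* $(Y_0,T_0)$ if $T-T_0$ has dimension less than $d$ and $S_\lambda Y\to Y_0$ as $\lambda\to0$, locally uniformly in each component.

### 2.6. Example: the free boson

Let $d\ge3$, $\mathfrak m^2\in\mathbb C$, and $V=\operatorname{Sym}\big(\mathbb C[\partial]/(\partial^2-\mathfrak m^2)\big)$. Grade $V$ by identifying the quotient with the harmonic polynomials and giving the generator $\phi$ dimension $d/2-1$.

Define $Y$ by Wick's rule. Factors at different points are contracted by a radial fundamental solution of $\mathfrak m^2-\partial^2$, and the remaining factors are expanded at the origin. A contraction of factors of dimensions $\Delta,\Delta'$ is $O(|x_i-x_j|^{-\Delta-\Delta'})$, which gives (1). Axioms 1 and 2 follow from Taylor's formula.

The improved stress tensor [CCJ], with the sign fixed by (4), has trace $\mathfrak m^2\phi^2$. For $\mathfrak m=0$ we get a fixed point, and it is the ultraviolet limit for every $\mathfrak m$.

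## 3. The classification. Naive version

### 3.1. Statement

Given a fixed point, we construct in Section 5 an expansion $Y^\theta$ and a matrix function $K^\theta$ for every $\theta\in V_{<d}$.

**Theorem 3.1.** *Let $(Y_0,T_0)$ be a fixed point.*

*1) For every $\theta\in V_{<d}$, the expansion $Y^\theta$ is an OPE-algebra. It has a stress tensor for which its ultraviolet limit is $(Y_0,T_0)$.*

*2) Let $(Y,T)$ be any OPE-algebra with a stress tensor and with ultraviolet limit $(Y_0,T_0)$. Then there is a unique field redefinition $Z$ such that, with $\theta=Z\Theta$,*

$$Z\cdot Y\approx Y^\theta,\qquad ZQZ^{-1}\approx D+K^\theta .$$

### 3.2. The naive argument

The current $y_\nu T_{\mu\nu}(y)$ has divergence $\Theta$. Ignoring all divergences, Stokes' formula gives

$$\frac{d}{d\lambda}\Big|_{\lambda=1}S_\lambda Y[v(x)]=-\int Y[\Theta(y)v(x)]\,dy .$$

For a given $\Theta$ this is a closed system of equations for $Y$. Since $\Theta$ is relevant, the right side gains a positive power of the distance. So two solutions with the same limit should agree to all orders.

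Three things have to be repaired. The integral diverges. The function $Y$ is known only asymptotically, so it cannot be integrated over a fixed region. Finally, the charge $Q$ mixes fields of different dimensions. The equations of two theories can therefore be compared only after a field redefinition, and this redefinition changes $\Theta$.

# PART II: The proof without technicalities

Let $L_1,\dots,L_q$ be a homogeneous basis of $V_{<d}$ containing $\mathbf 1$. Let $d-w_j$ be the dimension of $L_j$, and put $\gamma=\min w_j>0$.

## 4. Integrating a field

### 4.1. Two tools

**Claim 4.1.** *In an OPE-algebra the Newton–Leibniz and Stokes formulas hold up to $\approx$, with $Y[\cdots(P_\mu v_i)(x_i)\cdots]$ in the role of the derivative of $Y[v(x)]$ with respect to $x_{i\mu}$.*

**Claim 4.2.** *Let $K$ have order $\tau$. Suppose that $K(\rho)-K(\rho')$ has order $\sigma>\tau$, uniformly for $\rho/2\le\rho'\le\rho$. Then there is a constant matrix $N$ such that $K-N$ has order $\sigma$, and $N^b_a=0$ unless $\tau\le\Delta_a-\Delta_b<\sigma$.*

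### 4.2. The regularized integral

Let $Y$ be an OPE-algebra and $L\in V_{<d}$. A *counterterm* for $L$ is a matrix function $K$ of order $\gamma$ such that, for scales $\rho'<\rho$,

$$K(\rho)v-K(\rho')v\approx\int_{\rho'<|y|<\rho}Y[L(y)v(0)]\,dy.\tag{5}$$

Given an admissible $x$, choose scales $R,\eta_i$ with $|x_i|\ll R$, $\eta_i\ll R$, and $\eta_i\ll|x_i-x_j|$ for $j\ne i$. We call them *cutoffs*. Let $\Omega$ be the ball $|y|<R$ with the balls $|y-x_i|\le\eta_i$ removed. Put

$$(\delta_{L,K}Y)[v(x)]=\int_\Omega Y[L(y)v(x)]\,dy+\sum_iY[\cdots(K(\eta_i)v_i)(x_i)\cdots]-K(R)\,Y[v(x)].\tag{6}$$

**Claim 4.3.** *Up to $\approx$, the right side of (6) does not depend on the cutoffs. It defines an expansion of order $\gamma$.*

**Claim 4.4.** *Let $Y,Y'$ be OPE-algebras, with counterterms $K,K'$ for the same field $L$. If $Y-Y'$ has order $\sigma$ and $K-K'$ has order $\sigma+\gamma$, then $\delta_{L,K}Y-\delta_{L,K'}Y'$ has order $\sigma+\gamma$.*

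**Claim 4.5.** *The expansion $Y+\epsilon\,\delta_{L,K}Y$ satisfies Axioms 1–3 modulo $\epsilon^2$.*

## 5. The algebras $Y^\theta$

Call an expansion $E$ *log-homogeneous of order $\sigma$* if it has order $\sigma$ and $\lambda^{-\sigma}S_\lambda E$ is a polynomial in $\log\lambda$.

Write $\theta=\sum g_jL_j$, and regard the $g_j$ as formal variables for the moment. For a monomial $g^\alpha$ put $w(\alpha)=\sum\alpha_jw_j$. Starting from $Y_0$, we define a series $Y=\sum g^\alpha Y_\alpha$ in which $Y_\alpha$ is log-homogeneous of order $w(\alpha)$.

If $Y_\alpha$ is known, then $\oint_\rho Y^b_\alpha[L_j(y)e_a(0)]$ is $\rho^{s-1}$ times a polynomial in $\log\rho$, where $s=w(\alpha)+w_j+\Delta_b-\Delta_a$. Let $(K_{j,\alpha})^b_a$ be its primitive of the form $\rho^s\times(\text{polynomial in }\log\rho)$. If $s=0$, we take the polynomial without constant term. Put $K=\sum g_jg^\alpha K_{j,\alpha}$ and

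$$\delta_{\theta,K}Y=\sum_{\alpha\ne0}g^\alpha F_\alpha,\qquad Y_\alpha=-\mathcal IF_\alpha\quad(\alpha\neq0).\tag{7}$$

This is a recursion, because $F_\alpha$ involves only the $Y_\beta$ with $|\beta|<|\alpha|$.

**Proposition 5.1.** *The recursion (7) is well defined, and $Y_\alpha$ is log-homogeneous of order $w(\alpha)$. The series $Y$ satisfies Axioms 1–3 coefficientwise. It has a stress tensor $\sum g^\alpha T_\alpha$ with $T_\alpha$ of dimension $d-w(\alpha)$.*

Now let the $g_j$ be complex numbers. Since $w(\alpha)\to\infty$, the series $Y$ and $K$ converge. Denote their sums by $Y^\theta$ and $K^\theta$. The series for $T$ is finite. The series for $P$ is finite on each vector, since its coefficient $P_\alpha$ raises dimension by at most $1-w(\alpha)$.

Summing the coefficientwise identities, we see that $Y^\theta$ is an OPE-algebra with a stress tensor, that $K^\theta$ is a counterterm for $\theta$, and that

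$$Y^\theta\approx Y_0-\mathcal I\,\delta_{\theta,K^\theta}Y^\theta.\tag{8}$$

As $Y^\theta-Y_0$ has order $\gamma$, part 1) of Theorem 3.1 follows. We shall also use the following.

**Claim 5.2.** *If $\theta-\theta'\in V_{\le d-\sigma}$, then $Y^\theta-Y^{\theta'}$ and $K^\theta-K^{\theta'}$ have order $\sigma$.*

*Proof.* A monomial $g^\alpha$ which takes different values at $\theta$ and $\theta'$ has $w(\alpha)\ge\sigma$. ∎

## 6. The renormalization group equation

Let $(Y,T)$ be any OPE-algebra with a stress tensor. By Stokes' formula and (4), the matrix $Q-D$ satisfies (5) with $L=\Theta$.

**Claim 6.1.** *Suppose that $\Theta\in V_{<d}$ and that $K=Q-D$ has order $\gamma$. Then*

$$\sum_iY[\cdots((x_{i\mu}P_\mu+D)v_i)(x_i)\cdots]-D\,Y[v(x)]\approx-(\delta_{\Theta,K}Y)[v(x)].\tag{9}$$

*Proof.* Apply Stokes' formula on $\Omega$ to the vector field $y_\nu Y[T_{\mu\nu}(y)v(x)]$. Its divergence is $Y[\Theta(y)v(x)]$.

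On the outer sphere use (2) for the cluster $\{x_1,\dots,x_n\}$, with $z=0$. The flux is $Q(R)Y[v(x)]$.

On the sphere around $x_i$ use (2) for the cluster $\{y,x_i\}$, with $z=x_i$, and write $y=(y-x_i)+x_i$. By (4) the flux is $Y[\cdots((Q(\eta_i)+x_{i\mu}P_\mu)v_i)(x_i)\cdots]$.

Substituting $Q=D+K$ and comparing with (6), we obtain (9). ∎

**Proposition 6.2.** *The following conditions are equivalent.*

*a) $(Y,T)$ has an ultraviolet limit which is a fixed point $(Y_0,T_0)$.*

*b) $\Theta\in V_{<d}$, and $Q^b_a(\rho)\to D^b_a$ as $\rho\to0$ whenever $\Delta_a=\Delta_b$.*

*c) $\Theta\in V_{<d}$, and $Q-D$ has order $\gamma$ after a field redefinition.*

*If they hold and $K=Q-D$ has order $\gamma$, then*

$$Y\approx Y_0-\mathcal I\,\delta_{\Theta,K}Y.\tag{10}$$

*Proof.* a) ⇒ b). The trace of $T_0$ vanishes, so $\Theta\in V_{<d}$. For $\Delta_a=\Delta_b$, a homogeneous component $T'$ of $T$, of dimension $d-w$, contributes

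$$\rho^{w}\oint_1n_\mu y_\nu(S_\rho Y)^b[T'_{\mu\nu}(y)e_a(0)]$$

to $Q^b_a(\rho)$. Only $T'=T_0$ survives in the limit, and it gives $D^b_a$.

b) ⇒ c). By (5) and (1), the increments of $Q$ have order $\gamma$. Claim 4.2 gives a constant matrix $N$ of order $0$ such that $Q-N$ has order $\gamma$. By b), $N-D$ strictly lowers dimension. Thus $N$ is block triangular, with distinct scalars as diagonal blocks. Hence $ZNZ^{-1}=D$ for a field redefinition $Z$.

c) ⇒ a) and (10). Make the field redefinition. Put $F=\delta_{\Theta,K}Y$ and $H=Y+\mathcal IF$. Integrating (9) along the ray through $x$ gives

$$Y-S_\lambda Y\approx-\int_\lambda^1S_uF\,\frac{du}u=S_\lambda\mathcal IF-\mathcal IF$$

uniformly for $1/2\le\lambda\le1$. So $H-S_\lambda H$ has every order for these $\lambda$. Apply $S_{2^{-k}}$ and sum over $k$. It follows that $S_\lambda H$ converges locally uniformly, as $\lambda\to0$, to a scale invariant expansion $Y_0\approx H$. Since $\mathcal IF$ has order $\gamma$, we get $S_\lambda Y\to Y_0$, and (10) holds.

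It remains to see that $Y_0$ is a fixed point. Let $T_0$ be the component of $T$ of dimension $d$, and let $P_0$ be the part of $P$ which raises dimension by one.

For components with $\Delta_b-\Delta_a<2$, Axiom 2 for $Y_0$ follows by rescaling (3). For the other components it follows from (1).

The identities (2), (4) and Axiom 3 hold for $S_\lambda Y$ with $\lambda=t^M$, when $T$ and $P$ are rescaled accordingly. In each component, the two sides differ from those for $(Y_0,T_0,P_0)$ by $O(t^{\varkappa M-A})$, with $\varkappa>0$ independent of $M$. As $M$ is arbitrary, the identities hold for $Y_0$. Finally, $T_0$ is traceless, and its charge is $D$ because $Q-D$ has positive order. ∎

## 7. Proof of Theorem 3.1, part 2)

### 7.1. Existence

We shall change $(Y,T)$ by successive field redefinitions, always writing $K=Q-D$. For $\sigma\ge\gamma$ consider the property

$$(\mathrm P_\sigma):\qquad Y-Y^\Theta\ \text{ and }\ K-K^\Theta\ \text{ have order }\sigma .$$

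By Proposition 6.2 we may assume that $K$ has order $\gamma$. Then (10) shows that $Y-Y_0$ has order $\gamma$, so $(\mathrm P_\gamma)$ holds.

**Claim 7.1.** *If $(\mathrm P_\sigma)$ holds, then $(\mathrm P_{\sigma+\gamma})$ holds after a field redefinition $Z$ such that $Z-1$ has order $\sigma$.*

*Proof.* The matrices $K$ and $K^\Theta$ satisfy (5) for the same field $\Theta$, in $Y$ and in $Y^\Theta$ respectively. By (1), the increments of $K-K^\Theta$ have order $\sigma+\gamma$. Claim 4.2 gives

$$K-K^\Theta=N+(\text{order }\sigma+\gamma),$$

where $N$ is constant and has order $\sigma$. Define $X^b_a=N^b_a/(\Delta_b-\Delta_a)$ at the non-zero entries of $N$, and $X^b_a=0$ elsewhere. Then $X$ has order $\sigma$ and $[X,D]=-N$.

Put $Z=1+X$, and let $Y',\Theta',K'$ be the transformed objects. Since $\sigma\ge\gamma$,

$$K'=Z(D+K)Z^{-1}-D=K-N+(\text{order }\sigma+\gamma).$$

Moreover, $\Theta'-\Theta=X\Theta\in V_{\le d-\sigma-\gamma}$. By Claim 5.2, it follows that $K'-K^{\Theta'}$ has order $\sigma+\gamma$ and that $Y'-Y^{\Theta'}$ has order $\sigma$.

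Now subtract (8) from (10):

$$Y'-Y^{\Theta'}\approx-\mathcal I\big(\delta_{\Theta',K'}Y'-\delta_{\Theta',K^{\Theta'}}Y^{\Theta'}\big).$$

By Claim 4.4 the right side has order $\sigma+\gamma$. ∎

Apply the Claim for $\sigma=\gamma,2\gamma,\dots$ A constant matrix of order $\sigma$ vanishes on $V_{<\sigma}$. So the product of the successive redefinitions stabilizes on each $V_{\le\Delta}$ and defines a field redefinition. The product of the factors from stage $\sigma$ on is $1$ plus a matrix of order $\sigma$, and such a redefinition preserves $(\mathrm P_\sigma)$. Hence in the limit $(\mathrm P_\sigma)$ holds for all $\sigma$, as required.

### 7.2. Uniqueness

Let $Z,Z'$ both have the stated property, and put $X=Z'Z^{-1}-1$. Then $\theta'=\theta+X\theta$. The two formulas for $Q$ give

$$[D,X]\approx XK^\theta-K^{\theta'}X+K^\theta-K^{\theta'} .$$

Suppose that $X$ has order $\sigma\ge0$. By Claim 5.2 the right side has order $\sigma+\gamma$. Since $X$ strictly lowers dimension, $X$ and $[D,X]$ have the same non-zero positions, so $X$ has order $\sigma+\gamma$. Starting from $\sigma=0$, we get $X=0$. ∎

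## 8. Consequences

### 8.1. The OPE is perturbative

Theorem 3.1 and Proposition 5.1 give both predictions of the Introduction.

**Corollary 8.1.** *Let $(Y,T)$ have the ultraviolet limit $(Y_0,T_0)$. There are numbers $g_1,\dots,g_q$, where $q=\dim V_{<d}$, such that after a field redefinition every OPE coefficient has the asymptotic expansion*

$$Y^b_{a_1\dots a_n}(\lambda x)\sim\sum_\alpha g^\alpha\,\lambda^{w(\alpha)+\Delta_b-\sum\Delta_{a_i}}\;p^{\,b}_{\alpha,a_1\dots a_n}(x,\log\lambda),\qquad\lambda\to0 .$$

*The functions $p$ are polynomials in $\log\lambda$ and depend only on $Y_0$.*

### 8.2. Symmetries

Let a group $G$ act on $V$, preserving the grading, and on $\mathbb R^d$ by orthogonal maps. Suppose that $Y$ and $T$ are equivariant. Then so are $Y_0$ and the recursion (7). By uniqueness, $Z$ is equivariant and $\theta$ is invariant.

Note also that $Y^{\theta+c\mathbf 1}\approx Y^\theta$. Indeed, by Axiom 3 the counterterm for $\mathbf 1$ is the volume of the ball of radius $\rho$ times the identity, and (6) vanishes.

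**Corollary 8.2.** *Let $(Y,T)$ be $G$-equivariant, with ultraviolet limit $(Y_0,T_0)$.*

*1) If every invariant field in $V_{<d}$ is a multiple of $\mathbf 1$, then $Y$ is isomorphic to $Y_0$.*

*2) Let $Y_0$ be the free boson and $G=O(d)\times\{\phi\mapsto\pm\phi\}$. If $d=3$, then $Y$ is isomorphic to $Y^\theta$ with $\theta=g_1\phi^2+g_2\phi^4$. If $d\ge4$, then $Y$ is isomorphic to the OPE-algebra of a free field with some $\mathfrak m^2\in\mathbb C$.*

*Proof.* Part 1) is now clear. In part 2), an invariant field containing derivatives has at least two derivatives and two factors $\phi$, so it is not relevant. This leaves $\mathbf 1,\phi^2,\phi^4$ for $d=3$, and $\mathbf 1,\phi^2$ for $d\ge4$. The theorem, applied to the free field of 2.6, identifies that field with $Y^\theta$ for $\theta=\mathfrak m^2\phi^2+c\mathbf 1$. For $d\geq4$ these algebras exhaust all the possibilities. ∎

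### 8.3. The stress tensor is needed

Apply Wick's rule on $\operatorname{Sym}(\mathbb C[\partial]\phi)$ with the propagator $|x|^{-2\Delta}(1+1/\log|x|)$, where $\Delta>0$ is the dimension of $\phi$. This gives an OPE-algebra for which $S_\lambda Y$ converges. The limit is approached only logarithmically, and a field redefinition changes the coefficient of $\mathbf 1$ in $\phi(x)\phi(0)$ by a bounded function. So Corollary 8.1 fails without a stress tensor.

# PART III: Technicalities

## 9. Calculus

### 9.1. Taylor's formula

**Lemma 9.1.** *Let $m$ be a scale not exceeding any $|x_i-x_j|$, and let $|h|\ll m$ be a scale. Then, for admissible configurations,*

$$Y[v_1(x_1+h)v_2(x_2)\cdots]-Y[v(x)]-h_\mu Y[(P_\mu v_1)(x_1)v_2(x_2)\cdots]\lesssim|h|^2m^{-A},$$

*where $A$ depends only on the fields $v_i$.*

*Proof.* Take $v_1=e_a$, and let $u(h)$ be the left side of (3). By (2), with $S=\{1\}$ and $z=x_1$, our expression is $\approx\sum_cu^c(h)\,Y[e_c(x_1)v_2(x_2)\cdots]$.

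We have $u^c\lesssim|h|^2$ for all $c$. For $\Delta_c>\Delta_a+2$ we also have $u^c\lesssim|h|^{\Delta_c-\Delta_a}$, by (1). The second factor is $\lesssim m^{-\Delta_c-A}$. So every term satisfies the required bound. ∎

### 9.2. Proof of Claim 4.1

Convolve $Y$ in each variable with a smooth approximate identity supported in the shell $t^M\le|u|\le2t^M$. By Lemma 9.1, the result differs from $Y[v(x)]$ by $O(t^{M-A})$. Its first derivatives differ from $Y[\cdots(P_\mu v_i)(x_i)\cdots]$ by $O(t^{M-A})$. Apply the usual formulas to the smoothed functions and let $M$ grow. ∎

### 9.3. Proof of Claim 4.2

Put $s=\sigma+\Delta_b-\Delta_a$. Taking $t=\rho$, we see that the increments of $K^b_a$ are $O(\rho^{s-\varepsilon})$. Sum them over dyadic intervals.

If $s\le0$, we get $K^b_a\lesssim\rho^s$, and we put $N^b_a=0$. If $s>0$, then $K^b_a$ has a limit $N^b_a$ at $0$, and $K^b_a-N^b_a\lesssim\rho^s$. The limit vanishes if $\tau+\Delta_b-\Delta_a>0$. ∎

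## 10. Properties of the regularized integral

### 10.1. Estimates

**Lemma 10.1.** *In the right side of (6), replace $Y$ by any expansion of order $\sigma\ge0$ and $K$ by any matrix of order $\tau\ge0$. Let $L$ have dimension $d-w<d$, let $v_i=e_{a_i}$, and put $B=R^{\Delta_b}\prod\eta_i^{-\Delta_{a_i}}$. In the component $b$, the integral is then $\lesssim R^{\sigma+w}B$. The other terms are convergent series, and they are $\lesssim R^{\sigma+\tau}B$.*

*Proof.* In the integral use (1) with $r=R$ and $m_i=\eta_i$, and with $m(y)=\min(R,|y-x_1|,\dots,|y-x_n|)$ at the point $y$. We have $\int_\Omega m(y)^{w-d}dy=O(R^w)$.

In the series containing $K(\eta_i)$, the term with index $c$ is $\lesssim R^{\sigma+\tau}B\,(\eta_i/m)^{\Delta_c}$. Here $m\gg\eta_i$ is the least of $R$ and the $|x_i-x_j|$.

In the series containing $K(R)$, that term is $\lesssim R^{\sigma+\tau}B\,(r/R)^{\Delta_c}$. Here $r\ll R$ is the largest of the $|x_i|$ and the $\eta_i$. ∎

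### 10.2. Proof of Claims 4.3 and 4.4

Decreasing $\eta_i$ to $\eta_i'$ adds a shell to $\Omega$. Use (2) for the cluster $\{y,x_i\}$, and then (5). The integral over the shell is $\approx Y[\cdots((K(\eta_i)-K(\eta_i'))v_i)(x_i)\cdots]$, which cancels the change in the second term of (6).

Increasing $R$ to $R'$ adds a shell as well. By (2) for the cluster $\{x_1,\dots,x_n\}$, it contributes $(K(R')-K(R))Y[v(x)]$. This cancels the change in the last term.

Thus (6) does not depend on the cutoffs. To obtain a function of $x$ alone, take $t=\max|x_i|$ and $R=t^{1/2}$, let $\eta_i$ be $t$ times the least of $t$ and the $|x_i-x_j|$, and sum the series as in 2.2.

To verify (1) for given $r,m_i$, use the cutoffs $R=t^{-\kappa}r$ and $\eta_i=t^\kappa m_i$, with $\kappa>0$ small. Lemma 10.1 gives (1) with $\sigma=\gamma$, up to a factor $t^{-C\kappa}$ with $C$ independent of $\kappa$. Since $\kappa$ is arbitrarily small, Claim 4.3 follows.

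For Claim 4.4, use these cutoffs in both algebras. The difference consists of the right side of (6) for the pair $(Y-Y',K)$, and of its last two terms for the pair $(Y',K-K')$. Lemma 10.1 bounds all of these by $R^{\sigma+\gamma}B$, and we conclude in the same way. ∎

### 10.3. Proof of Claim 4.5

Put $F=\delta_{L,K}Y$.

#### 10.3.1. Associativity

Write the right side of (2) as $Y\circ Y$, with the cluster in the second factor. We need

$$F\approx Y\circ F+F\circ Y.$$

Choose a scale $\rho''$ with $\rho'\ll\rho''\ll\rho$. In $Y\circ F$, compute $F$ with the outer cutoff $\rho''$. In $F\circ Y$, compute $F$ with the cutoff $\rho''$ at the point $z$. Use the same sufficiently small $\eta_i$ and sufficiently large $R$ throughout.

The sphere $|y-z|=\rho''$ cuts $\Omega$ in two. On the inner part apply (2) to the cluster $S\cup\{y\}$. This gives the integral in $Y\circ F$. On the outer part apply (2) to the cluster $S$. This gives the integral in $F\circ Y$.

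By (2) again, the terms with $K(\eta_i)$, $i\in S$, match those of $Y\circ F$. The terms with $K(\eta_j)$, $j\notin S$, and with $K(R)$ match those of $F\circ Y$. What remains is

$$Y\Big[\Big(K(\rho'')\,Y\big[\textstyle\prod_{i\in S}v_i(x_i-z)\big]\Big)(z)\ \prod_{j\notin S}v_j(x_j)\Big].$$

It enters $Y\circ F$ with the sign $-$ and $F\circ Y$ with the sign $+$, so it cancels.

All multiple series here may be rearranged. Indeed, by (1) each summation index $c$ comes with a factor $(a/b)^{\Delta_c}$ for some scales $a\ll b$.

#### 10.3.2. Derivatives

Let $|h|\ll R$. Use (2) with $z=h$, and then (5). The integral of $Y[L(y)v(h)]$ over $\eta<|y-h|<R$ is then $\approx Y[((K(R)-K(\eta))v)(h)]$. Therefore

$$F[v(h)]\approx\Big(\int_{|y|<R}-\int_{|y-h|<R}\Big)Y[L(y)v(h)]\,dy+Y[(K(R)v)(h)]-K(R)Y[v(h)].$$

The difference of the integrals is a signed integral over a layer of thickness at most $|h|$ along the sphere $|y|=R$. By Lemma 9.1, moving $y$ to the sphere and $h$ to $0$ changes the integrand by $\lesssim|h|R^{-A}$. (A displacement too short to be a scale is made in two steps of length comparable to $|h|$.)

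In the last two terms use (3), and use (1) for the high components of $Y[v(h)]$, as in Lemma 9.1. We obtain

$$F[v(h)]-h_\mu P'_\mu(R)v\lesssim|h|^2R^{-A},$$

where $A$ does not depend on the level and

$$P'_\mu(R)v=[P_\mu,K(R)]v-\oint_Rn_\mu Y[L(y)v(0)].\tag{11}$$

Taking $|h|=t^M$, we see that $P'(R)\approx P'(R')$ for all scales $R,R'$. Hence $P'(R)$ has a limit $P'$ at $R=0$, and $P'(R)\approx P'$. Taking $R=t^\kappa$ with $\kappa$ small, we get $F[v(h)]-h_\mu P'_\mu v\lesssim|h|^2$. By (1), $P'$ raises dimension by at most one, so it maps $V$ to $V$.

#### 10.3.3. Unit

Compute $F[\mathbf 1(y_0)v(x)]$ with the cutoff $t^M$ at $y_0$. Since $\mathbf 1$ has dimension $0$, the term with $K(t^M)\mathbf 1$ is $O(t^{M\gamma-A})$.

By Axiom 3 we may delete $\mathbf 1$ from the other terms. This gives formula (6) for $F[v(x)]$, except that a ball of radius $t^M$ is missing from $\Omega$. That ball contributes $O(t^{Md-A})$. If $x=(0)$, the formula gives $0$ by (5), as it should. ∎

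## 11. Proof of Proposition 5.1: the axioms

The identities proved in Sections 9 and 10 are multilinear consequences of the axioms. So they hold coefficientwise for series in $g$, and also modulo monomials of degree $\ge p$. We abbreviate this to "modulo degree $p$".

We use induction on $p$. Suppose that the $Y_\alpha$ with $|\alpha|<p$ are log-homogeneous of order $w(\alpha)$, and that $Y$ satisfies the axioms modulo degree $p$. Then $K_j=\sum g^\alpha K_{j,\alpha}$ is a counterterm for $L_j$. Hence

$$F=\sum_jg_j\,\delta_{L_j,K_j}Y$$

is defined modulo degree $p+1$, and by Claim 4.5 it satisfies the linearized axioms to that degree. By Lemma 10.1 and the argument of 10.2, $F_\alpha$ has order $w(\alpha)$.

### 11.1. Homogeneity

For $e^{-2}\le\lambda\le1$, compute $F_\alpha$ at $\lambda x$ with the cutoffs $\lambda\eta_i,\lambda R$. Each term of (6) then contributes to $\lambda^{-w(\alpha)}S_\lambda F_\alpha$ a polynomial in $\log\lambda$. Its degree is at most some $J$ depending only on $\alpha$.

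Apply this at the configuration $e^{-k}x$, with $e^{-k}t$ in place of $t$. On the interval $[k,k+2]$, the function

$$u\mapsto e^{w(\alpha)u}(S_{e^{-u}}F_\alpha)(x)$$

is within $O((e^{-k}t)^N)$ of a polynomial of degree at most $J$, for every $N$. Consecutive intervals overlap, so these polynomials converge as $k\to\infty$.

The value of the limit polynomial at $u=0$ is a function of $x$ which is log-homogeneous and $\approx F_\alpha$. We take it as the representative of $F_\alpha$. Then $Y_\alpha=-\mathcal IF_\alpha$ is log-homogeneous of order $w(\alpha)$, and modulo degree $p+1$ we have

$$\lambda\,\partial_\lambda S_\lambda Y=-S_\lambda F.\tag{12}$$

### 11.2. Axioms 1 and 3

Let $\Xi(Y)$ be the difference of the two sides of either axiom. For $t^M\le\lambda\le1$, the rescaled points and scales have bounded level. By (12), $\lambda\partial_\lambda\Xi(S_\lambda Y)$ is a fixed power of $\lambda$ times the linearized axiom for $-F$ at these points. So it is $\approx0$, and

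$$\Xi(Y)\approx\Xi(S_{t^M}Y).$$

On the right, the coefficient of $g^\alpha$ with $\alpha\ne0$ is $O(t^{M\gamma-A})$. Since $M$ is arbitrary and $\Xi(Y_0)\approx0$, we get $\Xi(Y)\approx0$ modulo degree $p+1$.

### 11.3. Axiom 2

Consider $(Y_\alpha)^b_a(h)$ with $\alpha\ne0$. If $\Delta_b\ge\Delta_a+2$, it is $\lesssim|h|^2$ by (1).

Otherwise, substitute the estimate $(F_\alpha)^b_a(h)-h_\mu(P'_{\alpha,\mu})^b_a\lesssim|h|^2$ into $\mathcal I$. The remainder integrates to a quantity $\lesssim|h|^2$. By log-homogeneity, $P'_\alpha$ raises dimension by exactly $1-w(\alpha)$. So (3) holds with $P_\alpha=-P'_\alpha/w(\alpha)$.

This completes the induction.

## 12. Proof of Proposition 5.1: the stress tensor

### 12.1. A reformulation

Consider functions $f(y)=f_0(y/\rho)$, where $\rho$ is a scale and $f_0$ is smooth, compactly supported and constant near $0$. Condition (4) is equivalent to the validity, for all such $f$, of

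$$-\int\partial_\mu f(y)\,Y[T_{\mu\nu}(y)v(0)]\,dy\approx f(0)P_\nu v.\tag{13}$$

Indeed, (4) implies (13) by Stokes' formula. Conversely, take $v=\mathbf 1$, $f(0)=0$ and $\int f_0\ne0$. Then $\int f(y)\,Y[(P_\mu T_{\mu\nu})(y)]\,dy\approx0$, and (3) gives $P_\mu T_{\mu\nu}=0$. The case $f(0)=1$ now gives the rest of (4).

### 12.2. Variation of the stress tensor

Suppose that $T=\sum_{|\alpha|<p}g^\alpha T_\alpha$ is a stress tensor modulo degree $p$, with $T_\alpha$ of dimension $d-w(\alpha)$.

**Lemma 12.1.** *There is a tensor $U=\sum_{0<|\alpha|\le p}g^\alpha U_\alpha$, with $U_\alpha$ of dimension $d-w(\alpha)$, such that modulo degree $p+1$*

$$-\int\partial_\mu f\,F[T_{\mu\nu}(y)v(0)]\,dy\approx f(0)P'_\nu v-\int\partial_\mu f\,Y[U_{\mu\nu}(y)v(0)]\,dy.\tag{14}$$

*The coefficient $U_\alpha$ depends only on the coefficients of $Y$ and $T$ of degree less than $|\alpha|$.*

*Proof.* Choose scales $\eta\ll\eta'\ll\rho\ll R$. Compute $F$ from (6), with the cutoff $\eta$ at $y$ and the cutoff $\eta'$ at $0$. By (13), the three terms containing $K$ contribute

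$$-\int\partial_\mu f\,Y[(K(\eta)T_{\mu\nu})(y)v(0)]\,dy+f(0)\big(P_\nu K(\eta')-K(R)P_\nu\big)v\tag{15}$$

to the left side of (14).

The remaining term is a double integral. Let $z$ be the position of $\theta$, so that $\eta'<|z|<R$, and integrate over $y$ first. Stokes' formula gives

$$f(0)\,Y[\theta(z)(P_\nu v)(0)]+\oint_{|y-z|=\eta}f(y)\,n_\mu Y[T_{\mu\nu}(y)\theta(z)v(0)].$$

By (5), the first summand integrates over $z$ to $f(0)(K(R)-K(\eta'))P_\nu v$. Together with the last term of (15), this is $f(0)[P_\nu,K(\eta')]v$.

In the second summand, expand $f$ in its Taylor series at $z$ and use (2). We get the convergent series

$$\sum_\beta\partial^\beta f(z)\,Y[\theta_{\nu\beta}(z)v(0)],\qquad\theta_{\nu\beta}=\oint_\eta n_\mu\frac{y^\beta}{\beta!}\,Y[T_{\mu\nu}(y)\theta(0)].$$

For $\beta=0$ we have $\theta_{\nu0}\approx P_\nu\theta$. By parts, the integral of this term over $z$ is

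$$-\int\partial_\nu f\,Y[\theta(z)v(0)]\,dz-f(0)\oint_{\eta'}n_\nu Y[\theta(z)v(0)].$$

For each $\beta\ne0$ choose a factorization $\partial^\beta=\partial^{\beta'}\partial_{\mu(\beta)}$, and move $\partial^{\beta'}$ to the field by parts. No boundary terms arise, since $f$ is constant near $0$.

By (11), the terms with the factor $f(0)$ add up to $f(0)P'_\nu v$. So (14) holds with $U$ replaced by

$$U_{\mu\nu}(\eta)=K(\eta)T_{\mu\nu}+\delta_{\mu\nu}\theta+\sum_{\beta\ne0,\ \mu(\beta)=\mu}(-1)^{|\beta|}P^{\beta'}\theta_{\nu\beta}.$$

It remains to remove $\eta$. By log-homogeneity, the component in $V_\Delta$ of the coefficient of $g^\alpha$ in $U(\eta)$ is $\eta^{s}$ times a polynomial in $\log\eta$, where $s=\Delta+w(\alpha)-d$. The other terms of (14) do not depend on $\eta$.

Truncate the series with an error $O(t^N)$, and replace $\eta$ by $\xi\eta$ with $1/2\le\xi\le1$. The finitely many functions $\xi^s\log^k\xi$ which occur are linearly independent. So (14) holds, up to $O(t^{N})$ times a power of $|\log\eta|$, when $U(\eta)$ is replaced by its coefficient of $\eta^0\log^0\eta$. Call this coefficient $U$. It has the required dimensions, and $N$ is arbitrary. ∎

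### 12.3. End of the proof

Define inductively $T_\alpha=U_\alpha/w(\alpha)$. For any of the series $T,U,P,P'$, let the argument $\lambda$ denote the substitution $g_j\mapsto\lambda^{w_j}g_j$. Modulo degree $p+1$ we have

$$\lambda\partial_\lambda T(\lambda)=U(\lambda),\qquad\lambda\partial_\lambda P(\lambda)=-P'(\lambda).$$

Let $\Xi(\lambda)$ be the difference of the two sides of (13) for the triple $(S_\lambda Y,T(\lambda),P(\lambda))$. By (12), each component of $-\lambda\partial_\lambda\Xi(\lambda)$ is a fixed power of $\lambda$ times the difference of the two sides of (14) for the function $f(y/\lambda)$.

Hence $\Xi(1)\approx\Xi(t^M)$ for every $M$. As in 11.2, this gives $\Xi(1)\approx0$. So $T$ is a stress tensor modulo degree $p+1$. This proves Proposition 5.1 and completes the proof of Theorem 3.1. ∎
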